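\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Mean}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bfone}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
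\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Non-local path-dependent equations]{Viscosity solutions of fully nonlinear non-local path-dependent equations and games for path-dependent jump diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove existence, a comparison principle, and stability for bounded viscosity solutions of fully nonlinear second order non-local path-dependent equations on the Skorokhod space. The Hamiltonian may be non-convex and degenerate. It is only measurable in time, and its continuity in the path refers to the supremum norm. Jumps of infinite variation are allowed. As a consequence, zero-sum games in which drift, volatility, jump sizes, and jump rates are all controlled and path-dependent have a value under the Isaacs condition.
\end{abstract}

\maketitle

\noindent\textbf{Keywords:} Non-local path-dependent equations; viscosity solutions; time-measurable Hamiltonians; stochastic differential games with jumps.

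\smallskip
\noindent\textbf{AMS 2020:} 35D40, 45K05, 49L25, 91A15, 93E20

\tableofcontents

\section{Introduction}

Path-dependent partial differential equations (PPDEs) are the dynamic programming equations of non-Markovian control problems and games. For continuous paths there is by now a fully nonlinear second order theory. Far less is known when the state can jump. Keller \cite{Keller} treated semilinear equations. Bandini and Keller \cite{BK2} obtained the first fully nonlinear result, for the optimal control of path-dependent piecewise deterministic processes (PDPs). Their equation is of first order and of Bellman type, the jump rate is bounded, and solutions are understood in the minimax sense. They explain why viscosity solutions are problematic even in that case: on path space, the non-local term of a continuous function is in general discontinuous in time.

This work provides a viscosity theory for the general equation
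\begin{equation}\label{E:PPDE}
\begin{split}
-\partial_t u(t,x)-H\bigl(t,x,\partial_{xx}u(t,x),u_{t,x}\bigr)&=0,\quad (t,x)\in[0,T)\times D([0,T],\R^d),\\
u(T,x)&=h(x),\quad x\in D([0,T],\R^d).
\end{split}
\end{equation}
Here
\[
u_{t,x}(e):=u(t,x+e\bfone_{[t,T]}),\qquad e\in\R^d,
\]
is the \emph{section} of $u$ at $(t,x)$. Through it, $H$ depends on $u(t,x)$, on $\partial_xu(t,x)$, and on all values that $u$ can take after one jump. The model case is the Isaacs equation
\begin{equation}\label{E:Isaacs}
\begin{split}
\partial_tu+\inf_{a_1}\sup_{a_2}\Bigl\{&\ell+b\cdot\partial_xu+\tfrac12\operatorname{tr}(\sigma\sigma^\top\partial_{xx}u)
+\int_{\R^d}[u_{t,x}(e)-u]\,\Pi(\dd e)\\
&+\int_Z\bigl[u_{t,x}(j(\zeta))-u-j(\zeta)\cdot\partial_xu\bigr]\,\nu(\dd\zeta)\Bigr\}=0,
\end{split}
\end{equation}
where $\ell$, $b$, $\sigma$, $j$, and the finite kernel $\Pi$ depend on $(t,x,a_1,a_2)$, are measurable in $t$, and are Lipschitz in $x$ for the supremum norm.

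Our main result is Theorem~\ref{T:main}. Under a structure condition on $H$ of Crandall--Ishii--Lions type, \eqref{E:PPDE} has a bounded viscosity solution, comparison holds between all bounded semicontinuous sub- and supersolutions, and the solution is stable under perturbations of $H$. No convexity, non-degeneracy, or control representation of $H$ is assumed. We then show that the game behind \eqref{E:Isaacs} has a value under the Isaacs condition, and that the value is the viscosity solution (Theorem~\ref{T:game}). For PDPs, the solution is the minimax solution of \cite{BK2} (Corollary~\ref{C:PDP}).

\begin{remark}
We know of no earlier well-posedness theorem for the PPDEs of the following basic problems.

(i) Optimal control of a delay equation driven by a L\'evy process with infinitely many jumps, when the control acts on the jump sizes.

(ii) Pricing of a general path-dependent claim under joint uncertainty about the volatility and the L\'evy measure.

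(iii) Two-player zero-sum games for path-dependent PDPs.
\end{remark}

\subsection{Related research}
On continuous paths, viscosity solutions based on tangency in mean go back to \cite{EKTZ,ETZ}. For pointwise tangency, second order Bellman equations with data that are Lipschitz in the supremum norm were treated by Zhou \cite{Zhou}; see also \cite{CGRR}. Tang and Zhou \cite{TZ} cover non-convex equations. Their equations are local and continuous in time. On the other hand, they allow unbounded solutions, which we do not consider.

Time-measurable Hamiltonians on path space were studied for local first order equations in \cite{BK1} and by Gomoyunov \cite{Gom}, in both cases with minimax solutions. The absence of a viscosity theory for such Hamiltonians is noted in \cite{BK2} and \cite{Gom}. Liang and Meng \cite{LM} consider Bellman equations with random coefficients and jumps. There the state is finite-dimensional, the L\'evy measure is finite, and uniqueness requires super-parabolicity.

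Games for Markovian jump diffusions are treated in \cite{Biswas,BHL}, and games for path-dependent diffusions in \cite{PZ,PTZ,TZ}.

\subsection{Specific difficulties and our approach}
Three obstacles are caused by the jumps.

First, time-measurability cannot be avoided. Already for a Poisson process, the map $t\mapsto u_{t,x}(1)$ can be as irregular as the indicator of an arbitrary Borel set (Appendix~\ref{A:example}). The irregularity lies in the unknown, so smoothing the coefficients does not remove it. We therefore use test functions that are regular inside a tube around the current path, but have no regularity in time at the points reached by jumping out of it.

Second, the finite-dimensional non-local theorems of sums \cite{JK,BI} require semicontinuity in time. Proposition~\ref{P:sums} is a replacement on Skorokhod space. As in \cite{Zhou}, we maximize over paths with a given endpoint. We then regularize the result in space, separately at each time, and absorb it into the Hamiltonian. What remains is a local problem with time-measurable coefficients. We handle it with the integral corrections of Ishii \cite{Ishii} and Nunziante \cite{Nun}, and with weak limits in time as in Barles \cite{Barles}. The penalty is a variant of Zhou's smooth gauge. Our variant ignores the running maximum whenever that maximum is about to change. On a tube it is therefore dominated by a function of the endpoint alone, even after a large jump.

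Third, the path space is not separable for the supremum norm, and Lipschitz functions on it need not be measurable. This obstructs Perron's method, and compactness is not available either. We prove comparison directly for \emph{sequences} of approximate sub- and supersolutions. Next, we approximate $H$ by monotone pure jump Hamiltonians. The corresponding equations are solved by a contraction argument, in the spirit of \cite{DF,BK2}, and comparison shows that their solutions form a Cauchy sequence. This takes the place of the half-relaxed limits of \cite{BSou}.

\subsection{Organization of the rest of the paper}
Section~\ref{S:notation} fixes notation. Section~\ref{S:equation} contains the assumptions, the notion of solution, and the main theorem. Comparison is proved in section~\ref{S:comparison} and existence in section~\ref{S:existence}. Section~\ref{S:games} deals with control problems and games. Three technical lemmas are proved in Appendix~\ref{A:proofs}, and Appendix~\ref{A:example} gives the example mentioned above.

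\section{Notation and preliminaries}\label{S:notation}

Let $\Omega=D([0,T],\R^d)$ and $\norm{x}_t=\sup_{s\le t}|x(s)|$. All functions of $(t,x)$ are non-anticipating. We thus identify $(t,x)$ with $(t,x(\cdot\wedge t))$ and write $\Theta$ for the set of these stopped paths. A path introduced as part of a point of $\Theta$ is constant after its time. The space $\Theta$ is complete for the metric
\[
|t-s|+\norm{x(\cdot\wedge t)-y(\cdot\wedge s)}_T .
\]
Continuity, semicontinuity, and boundedness refer to this metric. Measurability refers to the $\sigma$-field generated by $t$ and the evaluations $x(s)$, which makes $\Theta$ a Borel space. For semi-analytic functions we refer to \cite[Chapter~7]{BS}. We write $(s,y)\succeq(t,x)$ if $s\ge t$ and $y=x$ on $[0,t]$.

For a function $f$ on $\R^d$, let $|f|_k$ be the largest of the supremum norms of its derivatives of order $0,\dots,k$. Let $C_b^{1,1}$ be the space of bounded functions with Lipschitz gradient, normed by $|\cdot|_2$, and let $\mathbb{S}^d$ be the space of symmetric matrices. Put
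\[
\K_R:=\{(X,f)\in\mathbb{S}^d\times C_b^{1,1}:\ |X|\le R,\ |f|_2\le R\}.
\]
With locally uniform convergence of $f$, this is a compact metrizable space. A \emph{modulus} is a non-decreasing function $\omega:\R_+\to\R_+$ with $\omega(0+)=0$. We fix a smooth $\chi:\R^d\to[0,1]$ with $\chi(e)=1$ for $|e|\le1/2$ and $\chi(e)=0$ for $|e|\ge1$.

For $\mu>0$, put $w^\mu(\xi)=\sup_{\eta}[w(\eta)-|\xi-\eta|^2/(2\mu)]$ and $w_\mu=-(-w)^\mu$. We use three classical facts.

\begin{itemize}
\item[(F1)] If $w$ is the sum of a bounded and an affine function, then $w\le(w^{2\mu})_\mu\le w^{2\mu}$, and $(w^{2\mu})_\mu$ has a $\mu^{-1}$-Lipschitz gradient \cite{LL}.
\item[(F2)] A semiconvex function $W$ on $\R^N$ is twice differentiable a.e. If $W(z)/|z|\to-\infty$ at infinity and $\delta>0$, then the points at which $W+l$ attains its maximum, for some linear $l$ with $|Dl|\le\delta$, form a set of positive measure. See \cite[Theorem~A.2 and the proof of Lemma~A.3]{CIL}.
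\item[(F3)] Every sequence of extended real functions on a compact metric space has a subsequence $(U_n)$ with an upper $\Gamma$-limit $U$. This means that $U$ is upper semicontinuous, $\limsup U_n(z_n)\le U(z)$ whenever $z_n\to z$, and $U_n(z_n)\to U(z)$ for some $z_n\to z$ \cite[Theorem~8.5]{DM}. Lower $\Gamma$-limits are defined symmetrically.
\end{itemize}

\section{Non-local path-dependent equations}\label{S:equation}

\subsection{The data}
Let $\beta\ge1$. We call $(X,f),(Y,g)\in\mathbb{S}^d\times C_b^{1,1}$ \emph{$\beta$-coupled} if $f(0)\ge g(0)$ and there is a $p\in\R^d$ with $|p|^2\le\beta$ such that, for all $\xi,\eta\in\R^d$,
\begin{align}
X\xi\cdot\xi-Y\eta\cdot\eta&\le\beta|\xi-\eta|^2,\label{E:coupleX}\\
f(\xi)-g(\eta)&\le f(0)-g(0)+p\cdot(\xi-\eta)+\beta|\xi-\eta|^2.\label{E:couplef}
\end{align}

The next assumption is in force throughout.

\begin{assumption}\label{A:H}
The function $h:\Omega\to\R$ is bounded, Borel, and uniformly continuous with modulus $\omega_h$. The function $H:\Theta\times\mathbb{S}^d\times C_b^{1,1}\to\R$ satisfies the following conditions, for some $K$ and every $R\ge1$.

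(i) Each map $(t,x)\mapsto H(t,x,X,f)$ is Borel, and $|H(t,x,0,0)|\le K$.

(ii) The maps $H(t,x,\cdot,\cdot)$ with $\norm{x}_t\le R$ are equicontinuous on $\K_R$.

(iii) There is a $K_R$ such that, for all $(t,x)\in\Theta$ and $(X,f),(Y,g)\in\K_R$,
\[
|H(t,x,X,f)-H(t,x,Y,g)|\le K_R\bigl(w^2|X-Y|+|(f-g)(w\,\cdot)|_2\bigr),\quad w:=1+\norm{x}_t.
\]

(iv) There is a modulus $\omega_R$ such that
\[
H(t,x,X,f)-H(t,y,Y,g)\le\omega_R\bigl(\beta\norm{x-y}_t^2\bigr)
\]
whenever $(X,f)$ and $(Y,g)$ are $\beta$-coupled and $|f|_0,|g|_0\le R$.
\end{assumption}

For \eqref{E:Isaacs}, condition (ii) expresses uniform integrability of the small jumps and tightness of the large ones, and (iii) permits coefficients of linear growth. Condition (iv) is a non-local counterpart of \cite[(3.14)]{CIL}. All four are verified in Lemma~\ref{L:Isaacs}. By (i) and (iii), $H$ is bounded for $\norm{x}_t\le R$ and $(X,f)\in\K_R$.

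The assumption contains degenerate ellipticity, as the next lemma shows. Its proof is in section~\ref{SS:elliptic}.

\begin{lemma}\label{L:elliptic}
For each $R\ge1$ there is a modulus $\varpi_R$ such that
\[
H(t,x,X,f)-H(t,y,Y,g)\le\varpi_R(\norm{x-y}_t)
\]
whenever $\norm{x}_t,\norm{y}_t\le R$, $(X,f),(Y,g)\in\K_R$, $X\le Y$, and $f-g$ attains a non-negative maximum at $0$.
\end{lemma}

In particular, adding a positive constant to $f$ does not increase $H$. We use this without further mention. For $f\in C_b^2$ we abbreviate
\[
H[f](t,x):=H(t,x,D^2f(0),f).
\]

\subsection{Path derivatives and test functions}
Let $z_0=(t_0,x_0)\in\Theta$, $r\in(0,1]$, and $\tau\in(t_0,T]$. The \emph{tube} at $z_0$ of radius $r$, its interior, and its boundary are
\begin{align*}
\cN=\cN(z_0,r,\tau)&:=\{(t,x)\succeq z_0:\ t\le\tau,\ |x(s)-x_0(t_0)|<r\text{ for }t_0\le s<t\},\\
\cN^\circ&:=\{(t,x)\in\cN:\ t<\tau,\ |x(t)-x_0(t_0)|<r\},\\
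\partial\cN&:=\cN\setminus\cN^\circ.
\end{align*}
The endpoint $x(t)$ of a point of $\cN$ with $t>t_0$ is unrestricted. Hence a function on $\cN$ has sections at all such points. The \emph{core} of $\cN$ is the subset where $|x(t)-x_0(t_0)|\le r$.

\begin{definition}\label{D:test}
A function $\varphi:\cN\to\R$ is a \emph{test function} if the following holds.

(i) The sections $\varphi_{t,x}$, $t>t_0$, form a bounded subset of $C_b^3$.

(ii) The functions $\varphi$, $\partial_x\varphi:=D\varphi_{t,x}(0)$, and $\partial_{xx}\varphi:=D^2\varphi_{t,x}(0)$ are continuous on the core, the last two after extension to $z_0$.

(iii) There is a function $\partial_t\varphi$ on $\cN^\circ$, the sum of a bounded continuous function and a bounded measurable function of $t$, such that
\[
\varphi(s,x)-\varphi(t,x)=\int_t^s\partial_t\varphi(s',x)\,\dd s'\qquad\text{for }(t,x)\in\cN^\circ,\ t\le s\le\tau.
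\]

The \emph{norm} of $\varphi$ is $\sup|\varphi_{t,x}|_3+\sup|\partial_t\varphi|$. We call $\varphi$ \emph{cylindrical} if $\varphi(t,x)=\Phi(t,x(t))$ with $\Phi$ Lebesgue measurable in $t$.
\end{definition}

These are the horizontal and vertical derivatives of Dupire \cite{Dupire}. Put
\[
\cL\varphi(t,x):=\partial_t\varphi(t,x)+H[\varphi_{t,x}](t,x).
\]
We write $\cL\varphi\le c$ if this inequality holds at all $(t,x)\in\cN^\circ$ with $t$ outside one Lebesgue null set. The same convention applies to $\cL\varphi\ge c$.

\subsection{Viscosity solutions}

\begin{definition}\label{D:visc}
Let $u:\Theta\to\R$ be bounded.

(i) $u$ is a \emph{viscosity subsolution} of \eqref{E:PPDE} if it is upper semicontinuous, $u(T,\cdot)\le h$, and the following holds. If $\varphi$ is a test function on a tube $\cN$ at $z_0$ with $u\le\varphi$ on $\cN$ and $u(z_0)=\varphi(z_0)$, then there is no $c>0$ with $\cL\varphi\le-c$.

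(ii) $u$ is a \emph{viscosity supersolution} if it is lower semicontinuous, $u(T,\cdot)\ge h$, and no test function with $u\ge\varphi$ on $\cN$ and $u(z_0)=\varphi(z_0)$ satisfies $\cL\varphi\ge c$ for some $c>0$.

(iii) $u$ is a \emph{viscosity solution} if it is both.
\end{definition}

This is the Crandall--Lions definition, with the differential inequality read almost everywhere in time. Semisolutions are not required to be measurable.

\begin{theorem}\label{T:main}
Let Assumption~\ref{A:H} hold.

(a) Problem \eqref{E:PPDE} has a viscosity solution $u$. It is Borel, it is bounded by $\sup|h|+(K+1)T$, and $|u(t,x)-u(t,y)|\le\omega_u(\norm{x-y}_t)$ for some modulus $\omega_u$.

(b) Every viscosity subsolution lies below every viscosity supersolution. In particular, $u$ is unique.

(c) Let $H^k$ satisfy Assumption~\ref{A:H} with the same $K$, and let $u^k$ be the corresponding solutions with terminal value $h$. Suppose that for each $R$ there are bounded measurable functions $\Delta_k$ with $\int_0^T\Delta_k\,\dd t\to0$ and
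\[
|H^k[f](t,x)-H[f](t,x)|\le\Delta_k(t)\qquad\text{for }\norm{x}_t\le R,\ |f|_3\le R.
\]
Then $u^k\to u$ uniformly on bounded sets.
\end{theorem}

\begin{proof}
See section~\ref{SS:proofmain}.
\end{proof}

In (c), conditions (ii)--(iv) need not hold uniformly in $k$. Thus (c) applies to fluid and diffusion limits of controlled PDPs whose jump rates tend to infinity.

\section{The comparison principle}\label{S:comparison}

\subsection{A gauge function}
Put $\br{\zeta}=\sqrt{1+|\zeta|^2}-1$. Fix a smooth non-decreasing $\theta:\R\to[0,1]$ that vanishes exactly on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. For $\alpha\in(0,1]$, define
\begin{align*}
\gamma_\alpha(m,\zeta)&:=1-\bigl[1-\theta(m-\br{\zeta}-\alpha)\bigr]\bigl[1-\theta(\br{\zeta}-\alpha)\bigr],\\
\Gamma_\alpha(t,x)&:=\gamma_\alpha\Bigl(\sup_{s\le t}\br{x(s)},\,x(t)\Bigr).
\end{align*}
The norms $|\gamma_\alpha(m,\cdot)|_3$ are bounded uniformly in $m$ and $\alpha$.

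\begin{lemma}\label{L:gauge}
(i) We have $\Gamma_\alpha(t,x)=0$ if $\norm{x}_t\le\alpha$, and $\Gamma_\alpha(t,x)=1$ if $\norm{x}_t\ge5$. If $\Gamma_\alpha(t,x)<\theta(\alpha)$, then $\norm{x}_t\le5\sqrt\alpha$.

(ii) Given $z_0=(t_0,x_0)$, let $m_0=\max\{\sup_{s\le t_0}\br{x_0(s)},\ \br{x_0(t_0)}+\alpha\}$. Then
\[
\Gamma_\alpha(t,x)\le\gamma_\alpha(m_0,x(t))
\]
for all $(t,x)\succeq z_0$ with $|x(s)-x_0(t_0)|\le\alpha$ on $[t_0,t)$, with equality at $z_0$. If $\norm{x_0}_{t_0}\ge5$, then $\gamma_\alpha(m_0,\cdot)\equiv1$.

(iii) On every tube, $\Gamma_\alpha$ is a test function with $\partial_t\Gamma_\alpha=0$. Its norm is bounded independently of $\alpha$ and the tube.
\end{lemma}

\begin{proof}
(i) The first claim follows from $\br\zeta\le|\zeta|$. If $m\ge4$, one of the two arguments of $\theta$ is at least $1$, so $\gamma_\alpha(m,\cdot)\equiv1$. As $\br{\zeta}>4$ for $|\zeta|\ge5$, this gives the second claim and the last claim of (ii). If $\Gamma_\alpha<\theta(\alpha)$, both arguments are less than $\alpha$. Then $\sup_s\br{x(s)}<4\alpha$ and $\norm{x}_t^2\le24\alpha$.

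(ii), (iii) The function $\gamma_\alpha$ is non-decreasing in $m$, and it does not depend on $m$ for $m\le\br\zeta+\alpha$. This gives the equality at $z_0$. It also shows that
\[
(\Gamma_\alpha)_{t,x}(e)=\gamma_\alpha\Bigl(\sup_{s<t}\br{x(s)},\,x(t)+e\Bigr),\qquad t>0,
\]
and that the supremum may be taken over $s\le t$ when $|e|<\alpha$. Now (iii) follows. In (ii) we have $\sup_{s<t}\br{x(s)}\le m_0$, because $\br{\cdot}$ is $1$-Lipschitz.
\end{proof}

The next lemma is used for localization. Its proof is in section~\ref{SS:Lambda}.

\begin{lemma}\label{L:Lambda}
Let $M,R,R_1\ge1$ and $\kappa>0$. There is a function $\Lambda:\Theta\to[0,2M]$ that vanishes for $\norm{x}_t\le R_1$, equals $2M$ outside a bounded set, and has the following property. For each $z_0=(t_0,x_0)$ there is a $\lambda\in C^3_b$ with $\lambda(0)=0$, $|\lambda|_0\le2M$, and $|\lambda|_3\le CM$, where $C$ depends only on $d$, such that
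\begin{align*}
\Lambda(t,x)-\Lambda(z_0)&\le\lambda(x(t)-x_0(t_0))&&\text{on every tube at }z_0,\\
H(t,x_0,X+D^2\lambda(0),f+\lambda)&\le H(t,x_0,X,f)+\kappa&&\text{for }t\ge t_0,\ (X,f)\in\K_R.
\end{align*}
\end{lemma}

\subsection{Asymptotic semisolutions}

\begin{definition}\label{D:asymptotic}
A uniformly bounded sequence of functions $u_n:\Theta\to\R$ is an \emph{asymptotic subsolution} if $u_n(T,\cdot)\le h$ and, for every $R\ge1$, there are numbers $\eps_n\to0$ with the following property. Let $\cN$ be a tube at $z_0=(t_0,x_0)$ of radius at least $1/R$, with $\norm{x_0}_{t_0}\le R$. Let $\varphi$ be a cylindrical test function on $\cN$ of norm at most $R$. Then
\begin{equation}\label{E:asymptotic}
\cL\varphi\le0\ \text{ and }\ u_n\le\varphi\text{ on }\partial\cN\quad\Longrightarrow\quad u_n(z_0)\le\varphi(z_0)+\eps_n.
\end{equation}
\emph{Asymptotic supersolutions} are defined symmetrically.
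\end{definition}

These properties pass to subsequences. By the next lemma, a viscosity subsolution, viewed as a constant sequence, is an asymptotic subsolution. The proof is in section~\ref{SS:tube}. This lemma and the following one have symmetric versions for supersolutions.

\begin{lemma}\label{L:tube}
Let $u$ be a viscosity subsolution and $\varphi$ a test function on a tube $\cN$ at $z_0$. If $\cL\varphi\le0$ and $u\le\varphi$ on $\partial\cN$, then $u(z_0)\le\varphi(z_0)$.
\end{lemma}

\begin{lemma}\label{L:forward}
Let $(u_n)$ be an asymptotic subsolution, $R\ge1$, and $r\in(0,1]$. There are $C_r$ and $\eps_n\to0$ with the following property. For $\norm{x_0}_{t_0}\le R$ and $\tau\in[t_0,T]$, there is a point $(\tau,x)\succeq(t_0,x_0)$ with $|x(s)-x_0(t_0)|<r$ on $[t_0,\tau]$ and
\[
u_n(\tau,x)\ge u_n(t_0,x_0)-C_r(\tau-t_0)-\eps_n.
\]
\end{lemma}

\begin{proof}
Let $|u_n|\le M$ and $\tau>t_0$, and let $c$ be the supremum of $u_n(\tau,x)$ over these points. Apply \eqref{E:asymptotic} to
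\[
\varphi(t,x)=c+2M\bigl[1-\chi\bigl((x(t)-x_0(t_0))/r\bigr)\bigr]+C_r(\tau-t).
\]
We have $\cL\varphi\le0$ for a suitable $C_r$, because $H$ is bounded on bounded sets.
\end{proof}

\subsection{A theorem of sums on Skorokhod space}
In the rest of this section, $(u_n)$ is an asymptotic subsolution and $(v_n)$ is an asymptotic supersolution, both bounded by $M\ge1$. We assume that
\begin{equation}\label{E:meas}
\text{all $u_n$ are upper semi-analytic, or all $v_n$ are lower semi-analytic.}
\end{equation}

\begin{proposition}\label{P:sums}
Let $r_0\in(0,1]$, $\kappa>0$, $\beta\ge1$, and $|p|^2\le\beta$. Let $z_n=(t_n,x_n)$ and $z_n'=(t_n,y_n)$ be bounded sequences with $t_n+r_0\le T$, $u_n(z_n)\to c$, and $v_n(z_n')\to c'\le c$. Let $(\lambda_n)$ be bounded in $C_b^3$, with $\lambda_n(0)=0$ and $|\lambda_n|_0\le2M$. Suppose that
\begin{equation}\label{E:sums:hyp}
\begin{split}
&u_n(t,x)-\lambda_n(\xi)-v_n(t,y)\\
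&\qquad\le c-c'+p\cdot(\xi-\eta)+\beta|\xi-\eta|^2-\kappa(t-t_n)+o(1)
\end{split}
\end{equation}
as $n\to\infty$, uniformly for $(t,x)\in\cN(z_n,r_0,t_n+r_0)$ and $(t,y)\in\cN(z_n',r_0,t_n+r_0)$. Here $\xi=x(t)-x_n(t_n)$ and $\eta=y(t)-y_n(t_n)$.

Then there are an index $n$, a time $t>t_n$, and a $20\beta$-coupled pair $(X,f),(Y,g)\in\K_R$ with $|f|_0,|g|_0\le5M+2$ such that
\begin{equation}\label{E:sums:concl}
H(t,x_n,X+D^2\lambda_n(0),f+\lambda_n)-H(t,y_n,Y,g)>\kappa/4.
\end{equation}
The number $R=R(M,\beta)$ depends only on $M$ and $\beta$.
\end{proposition}

\begin{proof}
Put $\mu=1/(20\beta)$ and fix $\rho\in(0,r_0)$. The constants $C$ and $L$ and the modulus $\varpi$ below do not depend on $\rho$, $n$, or the parameter $k$ of Step~2. For $s\in[0,r_0]$ and $\xi,\eta\in\R^d$, define
\begin{align*}
U_n(s,\xi)&:=\sup u_n(t_n+s,x)-c-p\cdot\xi-\lambda_n(\xi),\\
V_n(s,\eta)&:=\inf v_n(t_n+s,y)-c'-p\cdot\eta.
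\end{align*}
The supremum is over the points of $\cN(z_n,\rho,t_n+r_0)$ with $x(t_n+s)=x_n(t_n)+\xi$. The infimum is over the points of $\cN(z'_n,\rho,t_n+r_0)$ with $y(t_n+s)=y_n(t_n)+\eta$. Both functions are finite for $s>0$. We have $U_n(0,0)\to0$, $V_n(0,0)\to0$, and
\begin{equation}\label{E:UnVn}
U_n(s,\xi)-V_n(s,\eta)\le\beta|\xi-\eta|^2-\kappa s+o(1).
\end{equation}

\medskip
\textit{Step 1 (regularization at each fixed time).}
Let $r<\rho$. By Lemma~\ref{L:forward}, for all small $s$ and all large $n$ there are $\xi',\eta'$ of length less than $r$ with $U_n(s,\xi')\ge-Cr$ and $V_n(s,\eta')\le Cr$. Insert these points into \eqref{E:UnVn} and take $r$ small. We obtain $\tau\in(0,r_0/2]$ such that, for all large $n$, all $s\in[0,2\tau]$, and all $\xi,\eta$,
\[
U_n(s,\xi)-\rho^2\le2\beta|\xi|^2,\qquad V_n(s,\eta)+\rho^2\ge-2\beta|\eta|^2.
\]
We discard the other indices $n$.

Fix $n$ and $s\in(0,2\tau]$. Let $A=U_n(s,\cdot)-\rho^2$ and $B=V_n(s,\cdot)+\rho^2$ away from the origin, and let $A(0)=B(0)=0$. For large $n$, we then have everywhere
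\begin{equation}\label{E:AB}
A\ge U_n(s,\cdot)-\rho^2,\qquad B\le V_n(s,\cdot)+\rho^2,\qquad A(\xi)-B(\eta)\le\frac{|\xi-\eta|^2}{10\mu}.
\end{equation}
If the $u_n$ are upper semi-analytic, replace $B$ by $A^{5\mu}$. Otherwise replace $A$ by $B_{5\mu}$. The new function lies between $A$ and $B$, so it vanishes at $0$, and \eqref{E:AB} remains true. Define
\begin{align*}
\tilde A_{n,s}&:=(A^{2\mu})_\mu,& f_{n,s}(\xi)&:=c+p\cdot\xi+\tilde A_{n,s}(\xi),\\
\tilde B_{n,s}&:=(B_{2\mu})^\mu,& g_{n,s}(\eta)&:=c'+p\cdot\eta+\tilde B_{n,s}(\eta).
\end{align*}
These functions are Lebesgue measurable in $s$. Indeed, the first convolution is semi-analytic by \eqref{E:meas} and \cite[Proposition~7.47]{BS}. It is continuous in space, so all later convolutions are countable suprema or infima.

By (F1), \eqref{E:AB}, and $|e_1+e_2+e_3|^2/5\le|e_1|^2/2+|e_2|^2/2+|e_3|^2$,
\begin{equation}\label{E:tildeAB}
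\tilde A_{n,s}\ge A,\qquad\tilde B_{n,s}\le B,\qquad\tilde A_{n,s}(\xi)-\tilde B_{n,s}(\eta)\le\frac{|\xi-\eta|^2}{2\mu}.
\end{equation}
Hence $\tilde A_{n,s}$, $\tilde B_{n,s}$, and their gradients vanish at $0$. The gradients are $\mu^{-1}$-Lipschitz. The functions $A(\xi)+p\cdot\xi$ and $B(\eta)+p\cdot\eta$ are bounded by $4M+1$, and the convolutions increase this bound by at most $\mu|p|^2\le1$. Thus $|f_{n,s}|_0,|g_{n,s}|_0\le5M+2$. We can therefore choose $R=R(M,\beta)\ge2/\mu$ with $|f_{n,s}|_2,|g_{n,s}|_2\le R$. By \eqref{E:tildeAB}, $f_{n,s}$ and $g_{n,s}$ satisfy \eqref{E:couplef} with $20\beta$ in place of $\beta$.

\medskip
\textit{Step 2 (limits).}
For $|X|,|Y|\le2/\mu$ and $s\in(0,2\tau]$, put
\begin{align*}
F_n(s,X)&:=H(t_n+s,x_n,X+D^2\lambda_n(0),f_{n,s}+\lambda_n),\\
G_n(s,Y)&:=H(t_n+s,y_n,Y,g_{n,s}).
\end{align*}
By Assumption~\ref{A:H}~(i)--(iii), these functions are uniformly bounded, measurable in $s$, and Lipschitz in the matrix with a constant $L$. Call $(X,Y)$ \emph{admissible} if $|X|,|Y|\le2/\mu$ and \eqref{E:coupleX} holds with $1/\mu$ in place of $\beta$. Assume that the proposition fails. Then $F_n(s,X)-G_n(s,Y)\le\kappa/4$ for all admissible pairs.

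Along a subsequence, $F_n(\cdot,X)\to F(\cdot,X)$ and $G_n(\cdot,Y)\to G(\cdot,Y)$ weakly-$*$ in $L^\infty(0,2\tau)$ for all $X,Y$, where $F$ and $G$ are $L$-Lipschitz in the matrix. For $k\ge1/\tau$ and $s\in[0,\tau]$, let $F^k(s,X)$ and $G^k(s,Y)$ be their averages over $[s,s+1/k]$. These are $Ck$-Lipschitz in $s$, and
\begin{equation}\label{E:FkGk}
F^k(s,X)-G^k(s,Y)\le\kappa/4\qquad\text{for admissible }(X,Y).
\end{equation}
Put
\[
I_k(s):=\int_0^s\Bigl(\max_X|F-F^k|(s',X)+\max_Y|G-G^k|(s',Y)\Bigr)\dd s'.
\]
Covering the matrices by finite nets shows that $I_k\to0$ uniformly on $[0,\tau]$.

Let $\cC=[0,\tau]\times\{|\xi|\le\rho/2\}$. By (F3), we may assume that $U_n|_\cC$ has an upper $\Gamma$-limit $U$ and $V_n|_\cC$ has a lower $\Gamma$-limit $V$. Both are bounded. We claim that
\begin{equation}\label{E:UV}
U(s,\xi)-V(s,\eta)\le\beta|\xi-\eta|^2-\kappa s,\qquad U(0,0)=V(0,0)=0.
\end{equation}
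Take sequences $(s_n,\xi_n)$ and $(s_n',\eta_n)$ along which the two limits are attained, and nearly optimal paths at these points. By Lemma~\ref{L:forward} with $r<\rho/2$, we can continue both paths to the time $t_n+\max\{s_n,s_n'\}$. They remain in their tubes, their endpoints move by less than $r$, and the loss in $U_n-V_n$ is at most $Cr+o(1)$. Apply \eqref{E:UnVn}, and let first $n\to\infty$ and then $r\to0$. This proves the inequality. The equalities follow from $U(0,0)\ge0\ge V(0,0)$.

\medskip
\textit{Step 3 (a local differential inequality).}
Let $\tilde U=U+I_k$. Let $(\bar s,\bar\xi)\in\cC$ with $\bar s<\tau$, $|\bar\xi|<\rho/8$, and $|U(\bar s,\bar\xi)|\le\rho^2$. Let $a\in\R$, $|\bar p|\le\rho$, and $|X|\le2/\mu$. Suppose that, for arguments in $\cC$,
\begin{align}
\tilde U(s,\bar\xi+e)-\tilde U(\bar s,\bar\xi)&\le a(s-\bar s)+\bar p\cdot e+\tfrac12Xe\cdot e+o(|s-\bar s|+|e|^2),\label{E:jet}\\
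\tilde U(\bar s,\bar\xi+e)-\tilde U(\bar s,\bar\xi)&\le\bar p\cdot e+|e|^2/\mu.\label{E:global}
\end{align}
We claim that
\begin{equation}\label{E:local}
a+F^k(\bar s,X)\ge-\varpi(\rho)
\end{equation}
for a modulus $\varpi$.

Define
\begin{align*}
\psi(s,\bar\xi+e):={}&\tilde U(\bar s,\bar\xi)-I_k(s)+a(s-\bar s)+\rho|s-\bar s|+K_0(s-\bar s)^2\\
&+\bar p\cdot e+\tfrac12(X+\rho I)e\cdot e+\frac3\mu|e|^2\bigl(1-\chi(e/r_1)\bigr).
\end{align*}
By \eqref{E:jet}, we can fix $r_1$ so small that $U<\psi$ on $\{|s-\bar s|\le r_1,\,|e|\le r_1\}$, except at $(\bar s,\bar\xi)$, for every $K_0\ge0$. By \eqref{E:global}, also $U<\psi$ for $s=\bar s$ and $|e|\ge r_1$. Since $U$ is upper semicontinuous and $\cC$ is compact, we can fix $K_0$ so large that $U<\psi$ on $\cC\setminus\{(\bar s,\bar\xi)\}$. The spatial Hessian of $\psi$ is bounded by $C$, whatever the value of $r_1$.

Choose $r_2<\min\{\rho/16,\,r_1/4,\,(\tau-\bar s)/2\}$ so small that, on $\cC\cap\{|s-\bar s|\le2r_2\}$,
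\begin{equation}\label{E:psi}
|\psi|\le C\rho^2,\qquad|D_\xi\psi|\le C\rho,\qquad 2K_0|s-\bar s|+|F^k(s,X)-F^k(\bar s,X)|\le\rho.
\end{equation}
There is an $\iota\in(0,\rho^2)$ such that, for large $n$,
\begin{equation}\label{E:gap}
U_n\le\psi-2\iota\qquad\text{on }\cC\cap\{|s-\bar s|+|\xi-\bar\xi|\ge r_2/2\}.
\end{equation}
Take $(s_n,\xi_n)\to(\bar s,\bar\xi)$ with $U_n(s_n,\xi_n)\to U(\bar s,\bar\xi)$. Let $\bar z_n\in\Theta$ be $1/n$-optimal in the definition of $U_n(s_n,\xi_n)$. For large $n$, the tube $\cN_n:=\cN(\bar z_n,r_2,t_n+s_n+r_2)$ is contained in $\cN(z_n,\rho,t_n+r_0)$.

Let $A'_{n,s}$ be the convolution of $\tilde A_{n,s}$ with a fixed even mollifier supported in the ball of radius $\rho\sqrt\mu$. Then $|A'_{n,s}-\tilde A_{n,s}|\le\rho^2$, and so $U_n(s,\cdot)\le A'_{n,s}+2\rho^2$ on all of $\R^d$. Put $D_n(s)=\int_0^s(F-F_n)(s',X)\,\dd s'$, which tends to $0$ uniformly. Define
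\begin{align*}
\Phi_n(s,\xi):={}&c+p\cdot\xi+\lambda_n(\xi)+\chi(2\xi/\rho)\bigl[\psi(s,\xi)-\iota+D_n(s)\bigr]\\
&+\bigl(1-\chi(2\xi/\rho)\bigr)\bigl[A'_{n,s}(\xi)+2\rho^2\bigr],
\end{align*}
and $\varphi_n(t,x):=\Phi_n(t-t_n,x(t)-x_n(t_n))$.

On the core of $\cN_n$ we have $\chi(2\xi/\rho)=1$. So the term $A'_{n,s}$, which is only measurable in $s$, is absent there. Thus $\varphi_n$ is a cylindrical test function on $\cN_n$, with norm bounded in $n$. By \eqref{E:gap}, for large $n$,
\begin{equation}\label{E:violation}
u_n\le\varphi_n\text{ on }\partial\cN_n,\qquad\text{whereas}\qquad(u_n-\varphi_n)(\bar z_n)\to\iota>0.
\end{equation}

We now estimate $\cL\varphi_n$. For $|\xi|\le\rho$ we have $|A'_{n,s}|\le C\rho^2$ and $|DA'_{n,s}|\le C\rho$. Together with \eqref{E:psi}, these bounds compensate the derivatives of the cutoff. Hence, for large $n$,
\[
|\Phi_n(s,\cdot)|_2\le C,\qquad|\Phi_n(s,\cdot)-f_{n,s}-\lambda_n|_0\le C\rho^2.
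\]
Let $(t,x)\in\cN_n^\circ$ and $s=t-t_n$. Then $\norm{x-x_n}_t\le\rho$, and
\[
|(\varphi_n)_{t,x}-f_{n,s}-\lambda_n|_0+|\partial_{xx}\varphi_n(t,x)-X-D^2\lambda_n(0)|\le C\rho.
\]
By Assumption~\ref{A:H}~(ii) and Lemma~\ref{L:elliptic}, $H[(\varphi_n)_{t,x}](t,x)$ exceeds $F_n(s,X)$ by at most a modulus of $\rho$. By the definition of $I_k$ and by \eqref{E:psi}, for a.e.\ $s$,
\[
\partial_t\varphi_n=\partial_s\psi+F(s,X)-F_n(s,X)\le a+2\rho+F^k(\bar s,X)-F_n(s,X).
\]
Altogether, $\cL\varphi_n\le a+F^k(\bar s,X)+\varpi(\rho)$. If the right-hand side were negative, \eqref{E:violation} would contradict \eqref{E:asymptotic}. This proves \eqref{E:local}.

The symmetric argument applies to $\tilde V=V-I_k$. If $(a',\bar p,Y)$ satisfies the reversed inequalities, with $-|e|^2/\mu$ in \eqref{E:global}, then $a'+G^k(\bar s,Y)\le\varpi(\rho)$.

\medskip
\textit{Step 4 (conclusion).}
On $\R\times\R^d$, define
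\begin{align*}
\hat U(s,\xi)&:=\max_{(s',\xi')\in\cC}\Bigl[\tilde U(s',\xi')-\frac{|\xi-\xi'|^2}{2\mu}-k^4(s-s')^2\Bigr],\\
\hat V(s,\eta)&:=\min_{(s'',\eta')\in\cC}\Bigl[\tilde V(s'',\eta')+\frac{|\eta-\eta'|^2}{2\mu}+k^4(s-s'')^2\Bigr].
\end{align*}
Apply (F2) to the semiconvex function
\[
W_k(s,\xi,\eta):=\hat U(s,\xi)-\hat V(s,\eta)-\frac{|\xi-\eta|^2}{2\mu}-\rho(|\xi|^2+|\eta|^2)+\frac{\kappa s}2.
\]
We find a linear $l_k$ with $|Dl_k|\le1/k$ and a maximum point $(s,\xi,\eta)$ of $W_k+l_k$ at which both $\hat U$ and $\hat V$ are twice differentiable. Let $(s',\xi')$ and $(s'',\eta')$ be corresponding optimal points in $\cC$.

The maximum is at least $W_k(0,0,0)\ge0$. Hence all these points are bounded in $k$, and $|s-s'|+|s-s''|=O(k^{-2})$. By \eqref{E:UV}, any limit point as $k\to\infty$ has $s\ge0$ and satisfies
\[
0\le\beta|\xi'-\eta'|^2-10\beta\bigl(|\xi'-\xi|^2+|\xi-\eta|^2+|\eta-\eta'|^2\bigr)-\rho(|\xi|^2+|\eta|^2)-\frac{\kappa s}2.
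\]
So all the points tend to the origin. Also $\liminf_k[U(s',\xi')-V(s'',\eta')]\ge0$. By semicontinuity, $U(s',\xi')\to0$ and $V(s'',\eta')\to0$.

Let $a=\partial_s\hat U$, $a'=\partial_s\hat V$, $X=D^2_\xi\hat U$, and $Y=D_\eta^2\hat V$ at the maximum point. The first order conditions give $a'-a\to\kappa/2$, $D_\xi\hat U\to0$, and $D_\eta\hat V\to0$. We have $X\ge-I/\mu$ and $Y\le I/\mu$. Together with the second order condition, this shows that $|X|,|Y|\le2/\mu$ and that $(X-2\rho I,Y+2\rho I)$ is admissible. Maximality in $\xi$ gives
\[
\hat U(s,\xi+e)-\hat U(s,\xi)\le D_\xi\hat U(s,\xi)\cdot e+\Bigl(\frac1{2\mu}+\rho\Bigr)|e|^2,\qquad e\in\R^d.
\]
Every increment of $\tilde U$ from $(s',\xi')$ is at most the same increment of $\hat U$ from $(s,\xi)$. Hence \eqref{E:jet} and \eqref{E:global} hold at $(s',\xi')$. The symmetric statements hold for $\tilde V$ at $(s'',\eta')$.

For large $k$, Step~3 and \eqref{E:FkGk} now yield
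\[
a'-a\le F^k(s',X)-G^k(s'',Y)+2\varpi(\rho)\le\frac\kappa4+4L\rho+Ck|s'-s''|+2\varpi(\rho).
\]
Letting $k\to\infty$, we get $\kappa/4\le4L\rho+2\varpi(\rho)$. This is false for small $\rho$.
\end{proof}

\subsection{Comparison of asymptotic semisolutions}

\begin{theorem}\label{T:comparison}
Let $(u_n)$ be an asymptotic subsolution and $(v_n)$ an asymptotic supersolution such that \eqref{E:meas} holds. Then
\[
\lim_{\delta\downarrow0}\ \sup_{R}\ \limsup_{n\to\infty}\ \sup\bigl\{u_n(t,x)-v_n(t,y):\ \norm{x}_t\le R,\ \norm{x-y}_t\le\delta\bigr\}\le0.
\]
\end{theorem}

\begin{proof}
Let $S(\delta)$ be the expression after $\lim_{\delta\downarrow0}$, with $u_n(t,x)-v_n(t,y)$ replaced by $u_n(t,x)-v_n(t,y)-\kappa(T-t)$. If the theorem fails, then $S_0:=S(0+)>0$ for some $\kappa>0$.

\medskip
\textit{Step 1 (choice of parameters).}
Fix $C_0\ge1$ with $|2MD_\zeta\gamma_\alpha|^2\le C_0$ and $|2MD^2_\zeta\gamma_\alpha|\le C_0$ for all $\alpha$. Choose $\alpha$ with
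\[
\omega_{5M+2}(1000\,C_0\alpha)\le\kappa/8,
\]
and put $\iota=\min\{S_0/2,\,M\theta(\alpha)\}$. Next choose $\eps\in(0,1]$ with $S(5\eps)<S_0+\iota$ and $\omega_h(6\eps)<S_0/2$, and put $\beta=2C_0/\eps^2$. Choose $R_1\ge1$ such that the term with $R=R_1$ in the definition of $S(\eps\alpha)$ exceeds $S_0-\iota$. Finally, take $\Lambda$ from Lemma~\ref{L:Lambda} with the parameters $M$, $R(M,\beta)$, $R_1$, and $\kappa/8$.

\medskip
\textit{Step 2 (near-maximum points).}
Define
\[
w_n(t,x,y):=u_n(t,x)-v_n(t,y)-\kappa(T-t)-2M\,\Gamma_\alpha\Bigl(t,\frac{x-y}\eps\Bigr)-\Lambda(t,x).
\]
Both penalties vanish if $\norm{x}_t\le R_1$ and $\norm{x-y}_t\le\eps\alpha$. So, along a subsequence, there are points with
\[
w_n(t_n,x_n,y_n)\ge\max\{\sup w_n-1/n,\ S_0-\iota\}>0.
\]
At these points both penalties are less than $2M$. Hence $(x_n)$ is bounded and $\norm{x_n-y_n}_{t_n}<5\eps$. It follows that
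\[
\limsup_n2M\,\Gamma_\alpha\Bigl(t_n,\frac{x_n-y_n}\eps\Bigr)\le S(5\eps)-S_0+\iota<2M\theta(\alpha).
\]
By Lemma~\ref{L:gauge}~(i), we may assume that
\begin{equation}\label{E:close}
\norm{x_n-y_n}_{t_n}\le5\eps\sqrt\alpha\qquad\text{for all }n.
\end{equation}
We may also assume that $(t_n)$ converges, $u_n(t_n,x_n)\to c$, and $v_n(t_n,y_n)\to c'$. Then $c-c'\ge S_0/2$.

If $t_n\to T$, Lemma~\ref{L:forward} with $r=\eps/2$ and $\tau=T$ gives $c-c'\le\omega_h(6\eps)$, which is false. So we may assume $t_n+r_0\le T$ for some $r_0\in(0,\eps\alpha/2]$.

\medskip
\textit{Step 3 (conclusion).}
Consider paths in the tubes of radius $r_0$ at $(t_n,x_n)$ and $(t_n,y_n)$. By Lemma~\ref{L:gauge}~(ii) and Taylor's formula, the first penalty exceeds its value at $(t_n,x_n,y_n)$ by at most
\[
p_n\cdot(\xi-\eta)+C_0\eps^{-2}|\xi-\eta|^2,\qquad\text{where }|p_n|^2\le C_0\eps^{-2}.
\]
The second penalty exceeds its value there by at most $\lambda_n(\xi)$, with $\lambda_n$ from Lemma~\ref{L:Lambda}. We may assume $p_n\to p$. Since $(p_n-p)\cdot e\le|e|^2+o(1)$, near-maximality gives \eqref{E:sums:hyp}.

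Combine \eqref{E:sums:concl} with Lemma~\ref{L:Lambda}, Assumption~\ref{A:H}~(iv), and \eqref{E:close}. We obtain
\[
\frac\kappa4<\frac\kappa8+\omega_{5M+2}(20\beta\cdot25\eps^2\alpha)=\frac\kappa8+\omega_{5M+2}(1000\,C_0\alpha)\le\frac\kappa4,
\]
a contradiction.
\end{proof}

\section{Existence and uniqueness}\label{S:existence}

\subsection{Approximation by pure jump equations}
Let $\pi_nx$ be the pointwise projection of the path $x$ onto the closed ball of radius $n$. The next construction is in the spirit of the min-max formulas of Guillen and Schwab \cite{GS}.

\begin{lemma}\label{L:Hn}
For each $n$ there are a finite set $E\subset\R^d$, a constant $L_n>0$, and a function $H_n(t,x,f)$, which depends on $f:\R^d\to\R$ only through $f|_E$, with the following properties.

(i) $H_n$ is Borel in $(t,x)$, and Lipschitz in $f|_E$ uniformly in $(t,x)$.

(ii) $H_n(t,x,f)+L_nf(0)$ is non-decreasing in $f$, and $H_n(t,x,f+c)\le H_n(t,x,f)$ for constants $c\ge0$.

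(iii) $|H_n(t,x,f)-H[f](t,\pi_nx)|\le1/n$ for all $(t,x)$ and all $f\in C^3_b$ with $|f|_3\le n$.
\end{lemma}

\begin{proof}
Let $\mathcal{B}=\{f\in C_b^3:|f|_3\le n\}$. For $k\ge1$, put $E_k=\{e\in k^{-1}\mathbb{Z}^d:|e|\le k\}$ and
\[
P_k(w):=\max_{E_k}w-w(0)+\max\{-w(0),0\}\ge0.
\]
We claim that there is a $k$ such that, for $f,g\in\mathcal{B}$ and $\norm{x}_t\le n$,
\begin{equation}\label{E:approxelliptic}
P_k(g-f)\le1/k\quad\Longrightarrow\quad H[g](t,x)\le H[f](t,x)+1/n.
\end{equation}
Otherwise take counterexamples $(f_k,g_k,t_k,x_k)$. A subsequence of $(f_k,g_k)$ converges in $C^2_{\mathrm{loc}}$ to some $(f,g)$, and $g-f$ has a non-negative maximum at $0$. By Lemma~\ref{L:elliptic}, $H[g](t_k,x_k)\le H[f](t_k,x_k)$. This contradicts Assumption~\ref{A:H}~(ii).

Fix such a $k$ and let $E=E_k$. Let $m>0$ be at least $2k$ times the supremum of $|H[f](t,x)|$ over $f\in\mathcal{B}$ and $\norm{x}_t\le n$. For a finite set $\mathcal{G}\subset\mathcal{B}$, define
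\[
H_n(t,x,f):=\max_{g\in\mathcal{G}}\bigl\{H[g](t,\pi_nx)-mP_k(g-f)\bigr\}.
\]
Property (i) is clear. Property (ii) holds with $L_n=2m$, because
\[
2f(0)-P_k(g-f)=\min_{E}(f-g)+g(0)+\min\{f(0),g(0)\}.
\]
Let $f\in\mathcal{B}$. The terms with $P_k(g-f)>1/k$ are at most $H[f](t,\pi_nx)$ by the choice of $m$. The others are controlled by \eqref{E:approxelliptic}. This gives the upper bound in (iii). The lower bound holds if $\mathcal{G}$ is a sufficiently fine net of $\mathcal{B}$, which is precompact in $C^2_{\mathrm{loc}}$.
\end{proof}

Consider the equation
\begin{equation}\label{E:un}
u_n(t,x)=h(x)+\int_t^TH_n\bigl(s,x,(u_n)_{s,x}\bigr)\,\dd s,\qquad(t,x)\in\Theta,
\end{equation}
where $x$ is constant after $t$. By Lemma~\ref{L:Hn}, the right-hand side maps bounded Borel functions to bounded Borel functions. It is a contraction for the norm $\sup e^{Ct}|u(t,x)|$ if $C$ is large. So \eqref{E:un} has a unique bounded Borel solution.

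\begin{lemma}\label{L:un}
We have $|u_n|\le M:=\sup|h|+(K+1)T$. The sequence $(u_n)$ is an asymptotic sub- and supersolution. Moreover, \eqref{E:asymptotic} and its counterpart hold for all test functions, cylindrical or not.
\end{lemma}

\begin{proof}
Suppose first that $\varphi$ is a test function on $\cN=\cN(z_0,r,\tau)$ with $u_n\le\varphi$ on $\partial\cN$ and $\partial_t\varphi+H_n(t,x,\varphi_{t,x})\le0$. Let $\bar w=\sup_\cN(u_n-\varphi)^+$. Fix $(t,x)\in\cN^\circ$ and put $w(s)=(u_n-\varphi)(s,x)$ for $s\in[t,\tau]$. For $s>t$ we have $(u_n)_{s,x}\le\varphi_{s,x}+\bar w$. By Lemma~\ref{L:Hn}~(ii), for a.e.\ $s$,
\[
-w'(s)\le H_n(s,x,(u_n)_{s,x})-H_n(s,x,\varphi_{s,x})\le L_n(\bar w-w(s)).
\]
As $w(\tau)\le0$, we get $w(t)\le(1-e^{-L_nT})\bar w$. Hence $\bar w=0$.

The same argument on all of $\Theta$, with $\varphi=\sup|h|+(K+1)(T-t)$, gives $u_n\le M$.

Now let $\cL\varphi\le0$ and $u_n\le\varphi$ on $\partial\cN$. If $n$ exceeds both the norm of $\varphi$ and $\norm{x_0}_{t_0}+1$, then the first paragraph applies to $\varphi+(\tau-t)/n$, by Lemma~\ref{L:Hn}~(iii). This gives \eqref{E:asymptotic} with $\eps_n=T/n$ for these $n$. The lower bounds are symmetric.
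\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}\label{SS:proofmain}
(a) Apply Theorem~\ref{T:comparison} to two arbitrary subsequences of $(u_n)$. It shows that $(u_n)$ is uniformly Cauchy on bounded sets. Its limit $u$ is Borel, $|u|\le M$, and $u(T,\cdot)=h$. The same theorem provides the modulus $\omega_u$. By Lemma~\ref{L:forward} and its counterpart,
\[
|u(\tau,x_0)-u(t_0,x_0)|\le\omega_u(r)+C_r(\tau-t_0)
\]
for $(t_0,x_0)$ in a bounded set and every $r\in(0,1]$. So $u$ is continuous.

Suppose that $\varphi$ is a test function on $\cN=\cN(z_0,r,\tau)$ with $u\le\varphi$, $u(z_0)=\varphi(z_0)$, and $\cL\varphi\le-c<0$. With $\xi=x(t)-x_0(t_0)$ and $\iota'=\frac\iota2\min\{\tau-t_0,1\}$, put
\[
\tilde\varphi:=\varphi+\iota(t-t_0)+\iota\bigl(1-\chi(\xi/r)\bigr)-\iota'+2M\bigl(1-\chi(\xi/R)\bigr).
\]
By Assumption~\ref{A:H}~(ii), $\cL\tilde\varphi\le0$ if $\iota>0$ is small and $R$ is large. On $\partial\cN$ we have $\tilde\varphi\ge u+\iota'+2M\bfone_{\{|\xi|\ge R\}}$, which is at least $u_n$ for large $n$. Lemma~\ref{L:un} gives $u(z_0)\le\tilde\varphi(z_0)=u(z_0)-\iota'$, which is absurd. Hence $u$ is a viscosity subsolution. By symmetry, it is a viscosity supersolution.

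(b) Let $\underline u$ be a subsolution and $\overline u$ a supersolution. Since $u$ is Borel, Lemma~\ref{L:tube} and Theorem~\ref{T:comparison} apply to the constant sequences $(\underline u,u)$ and $(u,\overline u)$. They give $\underline u\le u\le\overline u$.

(c) By (a) and (b), the sequence $(u^k)$ is uniformly bounded. If $\cL\varphi\le0$, then $\varphi+\int_t^\tau\Delta_k\,\dd s$ satisfies the same inequality with $H^k$ in place of $H$. By Lemma~\ref{L:tube}, $(u^k)$ is an asymptotic subsolution for $H$. It is likewise an asymptotic supersolution. Compare it with $u$ by Theorem~\ref{T:comparison}.\qed

\section{Optimal control and games for path-dependent jump diffusions}\label{S:games}

\subsection{The data}
Let $A_1$ and $A_2$ be compact metric spaces, and write $a=(a_1,a_2)$. Let $\nu$ be a $\sigma$-finite measure on a Borel space $Z$. For a signed measure $\Pi$ on $\R^d$, let $\norm{\Pi}_{\mathrm{BL}}$ be the supremum of $\int g\,\dd\Pi$ over all $1$-Lipschitz $g$ with $|g|\le1$.

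\begin{assumption}\label{A:game}
The functions $\ell$, $b$, $\sigma$ of $(t,x,a)$, the function $j$ of $(t,x,a,\zeta)$, and the non-negative kernel $\Pi(t,x,a,\dd e)$ are Borel. They are continuous in $a$, weakly in the case of $\Pi$. There are $K$ and $\varrho\in L^2(\nu)$ such that the following holds.

(i) $|b|+|\sigma|\le K(1+\norm{x}_t)$, $\ |j|\le\varrho(\zeta)(1+\norm{x}_t)$, and $|\ell|+\Pi(\R^d)\le K$.

(ii) With respect to $\norm{\cdot}_t$, the function $j$ is $\varrho(\zeta)$-Lipschitz in $x$, and $\ell$, $b$, $\sigma$, $\Pi$ are $K$-Lipschitz in $x$, the last one in the norm $\norm{\cdot}_{\mathrm{BL}}$.

(iii) For each $R$, the measures $\Pi(t,x,a,\cdot)$ with $\norm{x}_t\le R$ form a tight family.
\end{assumption}

With all coefficients evaluated at $(t,x,a)$, put
\begin{align*}
L^a(t,x,X,f):={}&b\cdot Df(0)+\tfrac12\operatorname{tr}(\sigma\sigma^\top X)+\int_{\R^d}[f(e)-f(0)]\,\Pi(\dd e)\\
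&+\int_Z[f(j)-f(0)-j\cdot Df(0)]\,\dd\nu,
\end{align*}
and define $L^a[f]$ in the same way as $H[f]$. Let
\[
H^+:=\inf_{a_1}\sup_{a_2}\,(L^a+\ell),\qquad H^-:=\sup_{a_2}\inf_{a_1}\,(L^a+\ell).
\]

\begin{lemma}\label{L:Isaacs}
The Hamiltonians $H^\pm$ satisfy Assumption~\ref{A:H}. If $A_2$ is a singleton, this holds for every separable metric space $A_1$.
\end{lemma}

\begin{proof}
By continuity in $a$, the extrema can be taken over countable sets. This gives (i). It suffices to check (ii)--(iv) for $L^a+\ell$, uniformly in $a$. Condition (iii) follows from Taylor's formula.

For (ii), note that convergence in $\K_R$ implies convergence of $Df(0)$. The $\Pi$-integral is handled by tightness. The part of the $\nu$-integral where $\varrho\notin[\iota,1/\iota]$ is uniformly small for small $\iota$. On the remaining set, $\nu$ is finite and $j$ is bounded.

For (iv), let $\delta=\norm{x-y}_t$. By \eqref{E:couplef}, $Df(0)=Dg(0)=p$. So the terms with $\ell$ and $b$ contribute at most $2K\sqrt\beta\,\delta$. By \eqref{E:coupleX} and \eqref{E:couplef}, the terms with $\sigma$ and $j$ contribute at most $C\beta\delta^2$. Next, with $\vartheta(e)=(4R+2)\sqrt\beta\,|e|$, we have
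\[
[f(\xi)-f(0)]-[g(\eta)-g(0)]\le\min\bigl\{4R,\ \sqrt\beta|\xi-\eta|+\beta|\xi-\eta|^2\bigr\}\le\vartheta(\xi-\eta).
\]
Hence $\eta\mapsto\sup_\xi[f(\xi)-f(0)-\vartheta(\xi-\eta)]$ lies between $f-f(0)$ and $g-g(0)$. It is bounded by $2R$ and is $(4R+2)\sqrt\beta$-Lipschitz. So the $\Pi$-terms contribute at most $(4R+2)K\sqrt\beta\,\delta$.
\end{proof}

We write $u^\pm$ for the viscosity solutions of \eqref{E:PPDE} with $H=H^\pm$.

\subsection{The game}
Let $\mathbb{A}$ be the Polish space of measurable maps $[0,T]\to A_1\times A_2$, with convergence in measure. Let $(\bx,\ba)$ be the canonical pair on $\Omega\times\mathbb{A}$, with its natural filtration. A \emph{play} from $(t_0,x_0)$ is a probability $\Prob$ under which $\bx=x_0$ on $[0,t_0]$ and
\[
f(\bx(t))-\int_{t_0}^tL^{\ba(s)}\bigl[f(\bx(s)+\cdot)\bigr](s,\bx)\,\dd s,\qquad t\ge t_0,
\]
is a local martingale for every $f\in C_c^\infty(\R^d)$. Its cost is
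\[
J(\Prob):=\Mean^\Prob\Bigl[\int_{t_0}^T\ell(s,\bx,\ba(s))\,\dd s+h(\bx)\Bigr].
\]
A \emph{strategy} of player $i$ consists of a partition of $[t_0,T]$ and universally measurable maps that determine $\ba_i$ on each interval of the partition from the path $\bx$ up to the left endpoint of that interval. The opponent is not restricted in any way. Define
\[
V^+(t_0,x_0):=\inf_{\text{strategies of player 1}}\ \sup_{\Prob}J(\Prob),\qquad
V^-(t_0,x_0):=\sup_{\text{strategies of player 2}}\ \inf_{\Prob}J(\Prob),
\]
where $\Prob$ runs over the plays from $(t_0,x_0)$ that obey the strategy.

We use the following standard facts about controlled martingale problems; see \cite{ET} and \cite[Chapter~6]{SV}.
\begin{itemize}
\item Every deterministic control has a play. To get one, solve the Lipschitz equation with coefficients $(b,\sigma,j)$ between the events of a Poisson clock of rate $K$. At these events, draw a jump from $\Pi/K$, with the missing mass placed at $0$.
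\item Conditioning a play at a deterministic time yields plays. So does concatenation along universally measurable kernels.
\item The set of pairs (initial path, play) is Borel, since it is described by countably many martingale identities. Hence suprema over plays of expected bounded upper semi-analytic costs are upper semi-analytic, and they admit universally measurable near-maximizers \cite[Propositions~7.47, 7.48, 7.50]{BS}.
\end{itemize}
In particular, any two strategies of the two players are obeyed by a common play. Thus $V^-\le V^+$.

\begin{theorem}\label{T:game}
Under Assumption~\ref{A:game}, $u^-\le V^-\le V^+\le u^+$. If $H^+=H^-$, then the game has a value, and the value is the unique viscosity solution of \eqref{E:PPDE}. If $A_2$ is a singleton, this solution equals the infimum of $J$ over all plays.
\end{theorem}

\begin{proof}
By symmetry, it suffices to prove $V^+(t^*,x^*)\le u^+(t^*,x^*)$ at a given point. We discretize time as in Fleming and Souganidis \cite{FS}.

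\medskip
\textit{Step 1 (a discrete-time problem).}
Let $0=s_0<\dots<s_m=T$ be a partition of mesh at most $1/n$ that contains $t^*$. Let $\mathcal{A}$ be the countable set of step functions with rational break points and values in a countable dense subset of $A_1$. Put $W_m=h$ and
\[
W_i(x):=\inf_{\alpha\in\mathcal{A}}\ \sup_\Prob\ \Mean^\Prob\Bigl[\int_{s_i}^{s_{i+1}}\ell\,\dd s+W_{i+1}(\bx)\Bigr],
\]
where $\Prob$ runs over the plays from $(s_i,x)$ with $\ba_1=\alpha$. The $W_i$ are upper semi-analytic and bounded by $\sup|h|+KT$. Selecting at each step the first nearly optimal element of $\mathcal{A}$ defines a strategy. By conditioning, $V^+(s_i,\cdot)\le W_i$.

If $s_i$ is the first partition point in $[t,T]$, define
\[
u_n(t,x):=\sup\bigl\{W_i(x'):\ (s_i,x')\succeq(t,x),\ \operatorname{diam}x'([t,s_i])\le n^{-1/4}\bigr\}.
\]
Then $V^+(t^*,x^*)\le u_n(t^*,x^*)$. Since $u^+$ is Borel, Theorem~\ref{T:comparison} finishes the proof once we know that $(u_n)$ is an asymptotic subsolution for $H^+$.

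\medskip
\textit{Step 2 (construction of a play).}
Let $\varphi$ and $\cN=\cN(z_0,r,\tau)$ be as in Definition~\ref{D:asymptotic}, with $\cL\varphi\le0$ and $u_n\le\varphi$ on $\partial\cN$. All terms $o(1)$ below are uniform for fixed $R$, and we assume $n^{-1/4}<r$. Let $(s_i,x')$ be $1/n$-optimal for $u_n(z_0)$. Since $\varphi$ is cylindrical, $\varphi(s_i\wedge\tau,x')=\varphi(z_0)+o(1)$. If $\tau\le s_i$, then $W_i(x')\le u_n(\tau,x')\le\varphi(\tau,x')$, and we are done.

Let $s_i<\tau$. We build a play from $(s_i,x')$ one interval at a time. If the current point $(s_k,x)$ lies in $\cN^\circ$, take the first $\alpha\in\mathcal{A}$ with
\begin{equation}\label{E:select}
\int_{s_k}^{s_{k+1}\wedge\tau}\Bigl(\max_{a_2}\bigl(L^{(\alpha(s),a_2)}[\varphi_{s,x}]+\ell\bigr)-H^+[\varphi_{s,x}]\Bigr)(s,x)\,\dd s\le\frac{s_{k+1}-s_k}n.
\end{equation}
Such an $\alpha$ exists, because the integrand is bounded and a countably valued measurable near-minimizer agrees with an element of $\mathcal{A}$ outside a set of small measure. If $(s_k,x)\notin\cN^\circ$, take a fixed $\alpha$. In both cases continue with a play that is $(s_{k+1}-s_k)/n$-optimal in the supremum of Step~1 for this $\alpha$.

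Let $\vartheta$ be the time at which $(t,\bx)$ reaches $\partial\cN$, and let $s_{\bar k}$ be the first partition point in $[\vartheta,T]$. Optional stopping gives
\begin{equation}\label{E:sub}
W_i(x')\le\Mean\Bigl[\int_{s_i}^{s_{\bar k}}\ell\,\dd s+W_{\bar k}(\bx)\Bigr]+\frac Tn.
\end{equation}

\medskip
\textit{Step 3 (estimates).}
Uniformly over stopping times $\varsigma\in[s_i,\vartheta]$, we have
\begin{equation}\label{E:osc}
\Prob\bigl(\operatorname{diam}\bx([\varsigma,(\varsigma+1/n)\wedge T])>n^{-1/4}\bigr)=o(1).
\end{equation}
Indeed, on $\{\norm{\bx}_\varsigma\le R'\}$, Dynkin's formula for a cutoff function at scale $n^{-1/4}$ bounds this probability by $C_{R'}n^{-1/2}$. The complementary event requires a large jump out of the tube. By Assumption~\ref{A:game}~(i) and (iii), its probability is small for large $R'$.

By \eqref{E:osc} with $\varsigma=\vartheta$, we have $W_{\bar k}(\bx)\le u_n(\vartheta,\bx)\le\varphi(\vartheta,\bx)$ with probability $1-o(1)$. Dynkin's formula applies to $\varphi$ up to $\vartheta$: mollify $\Phi$ in time, and note that almost surely no jump occurs in a given null set of times. Thus \eqref{E:sub} yields
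\[
W_i(x')\le\varphi(s_i,x')+\Mean\int_{s_i}^\vartheta\bigl(\partial_t\varphi+L^{\ba(s)}[\varphi_{s,\bx}]+\ell\bigr)(s,\bx)\,\dd s+o(1).
\]
The sections of $\varphi$ at time $s$ are translates of one function with $C^3_b$-norm at most $R$. So the integrand in \eqref{E:select} is uniformly continuous in the path, uniformly in $s$ and $\alpha$. By \eqref{E:osc}, we may replace the frozen path in \eqref{E:select} by $\bx$, at a total expected cost $o(1)$. Therefore the last expectation is at most $\Mean\int_{s_i}^\vartheta\cL\varphi(s,\bx)\,\dd s+o(1)\le o(1)$. We conclude that $u_n(z_0)\le\varphi(z_0)+o(1)$.
\end{proof}

\subsection{Path-dependent PDPs and minimax solutions}
The setting of \cite{BK2} corresponds to a singleton $A_2$, $\sigma=0$, $j=0$, and
\[
\int g(e)\,\Pi(t,x,a,\dd e)=\lambda(t,x,a)\int g(e-x(t))\,Q(t,x,a,\dd e),
\]
where $\lambda$ is the jump rate and $Q$ is the law of the post-jump location.

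\begin{cor}\label{C:PDP}
Let the assumptions of \cite{BK2} hold. Suppose in addition that the data are Borel and that Assumption~\ref{A:game}~(iii) holds. Then every minimax subsolution (supersolution) in the sense of \cite{BK2} is a viscosity subsolution (supersolution). In particular, the minimax solution of \cite{BK2} is the unique viscosity solution.
\end{cor}

\begin{proof}
Lemma~\ref{L:Isaacs} applies after a change of the data on a null set of times. Let $u$ be a minimax subsolution. Let $\varphi\ge u$ be a test function on a tube at $z_0$, with equality at $z_0$, and let $p=\partial_x\varphi(z_0)$. By the definition in \cite{BK2}, $z_0$ has a Lipschitz continuation $x$, and there is an absolutely continuous $y$ with $y(t_0)=u(z_0)$, $y(t)\le u(t,x)$, and
\[
y'(t)=x'(t)\cdot p-\inf_a\Bigl\{\ell+b\cdot p+\int[u_{t,x}(e)-y(t)]\,\Pi(\dd e)\Bigr\}.
\]
Since $u_{t,x}\le\varphi_{t,x}$, the infimum is at most $H[\varphi_{t,x}](t,x)+o(1)$ as $t\downarrow t_0$. The chain rule holds for $\varphi$ along $x$, by approximation with step paths. If $\cL\varphi\le-c<0$, we obtain
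\[
0\le\varphi(t,x)-y(t)\le(-c+o(1))(t-t_0),
\]
which is impossible. Supersolutions are treated in the same way.
\end{proof}

\appendix

\section{Some technical proofs}\label{A:proofs}

\subsection{Proof of Lemma~\ref{L:elliptic}}\label{SS:elliptic}
Let $q(\eta)=2|\eta|^2/(1+|\eta|^2)$, $\iota\in(0,1]$, $\beta=R+R^2/\iota$, and $p=Df(0)$. We have $|Df(\eta)-p|\le2R\sqrt{q(\eta)}$. By Taylor's formula and Young's inequality,
\[
f(\xi)-g(\eta)-f(0)+g(0)\le f(\xi)-f(\eta)\le p\cdot(\xi-\eta)+\iota q(\eta)+\beta|\xi-\eta|^2.
\]
In the same way, $X\xi\cdot\xi-Y\eta\cdot\eta\le\iota|\eta|^2+\beta|\xi-\eta|^2$. So $(X,f)$ and $(Y+\iota I,g+\iota q)$ are $\beta$-coupled. By Assumption~\ref{A:H}~(iii) and (iv),
\[
H(t,x,X,f)-H(t,y,Y,g)\le\omega_{R+2}\bigl(2R^2\norm{x-y}_t^2/\iota\bigr)+C_R\,\iota.
\]
The infimum of the right-hand side over $\iota$ defines the modulus $\varpi_R$.\qed

\subsection{Proof of Lemma~\ref{L:Lambda}}\label{SS:Lambda}
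For an integer $N$ and numbers $R_1<R_2<\dots<R_N$ to be chosen, put
\[
\Lambda(t,x):=\frac{2M}N\sum_{i=1}^N\Gamma_1(t,x/R_i).
\]
Given $z_0$, let $m_i$ be the number from Lemma~\ref{L:gauge}~(ii) for the point $(t_0,x_0/R_i)$. Define
\[
\lambda^i(e):=\frac{2M}N\Bigl[\gamma_1\Bigl(m_i,\frac{x_0(t_0)+e}{R_i}\Bigr)-\Gamma_1\Bigl(t_0,\frac{x_0}{R_i}\Bigr)\Bigr],\qquad\lambda:=\sum_{i=1}^N\lambda^i.
\]
Lemma~\ref{L:gauge} gives all assertions except the inequality for $H$. Adding a partial sum of the $\lambda^i$, together with its Hessian at $0$, to an element of $\K_R$ gives an element of $\K_{R'}$, where $R'=R+CM$.

Let $k$ be the first index with $\norm{x_0}_{t_0}<5R_k$. If there is none, then $\lambda=0$. Otherwise $\lambda^i=0$ for $i<k$. Since $1+\norm{x_0}_{t_0}\le6R_k$, Assumption~\ref{A:H}~(iii) shows that adding $\lambda^k$ changes $H$ by at most $CK_{R'}M/N$. Fix $N$ so that this is at most $\kappa/2$.

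The first two derivatives of $\sum_{i>k}\lambda^i$ are bounded by $CM/R_{k+1}$, and this sum vanishes at $0$. By Assumption~\ref{A:H}~(ii) on $\{\norm{x}_t\le5R_k\}$, adding it changes $H$ by at most $\kappa/2$ once $R_{k+1}$ is large enough in terms of $R_k$. We choose $R_2,\dots,R_N$ successively in this way.\qed

\subsection{Proof of Lemma~\ref{L:tube}}\label{SS:tube}
We use a variational argument of Borwein--Preiss type \cite{BP}. Its use on path space follows \cite{Zhou}, and maximizing along successive continuations goes back to \cite{Peng}.

Suppose that $u(z_0)>\varphi(z_0)$. Fix $\iota>0$ such that $w_0:=u-\varphi-\iota(\tau-t)$ is positive at $z_0$. Note that $w_0\le0$ on $\partial\cN$. Let $c_i=\iota'16^{-i}$, with $\iota'>0$ chosen below. Given $z_i$ and $w_i$, choose $z_{i+1}=(t_{i+1},x_{i+1})\succeq z_i$ in $\cN$ with
\[
w_i(z_{i+1})\ge w_i(z_i),\qquad w_i(z_{i+1})>\sup_{z\succeq z_i,\ z\in\cN}w_i(z)-c_{i+1},
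\]
and put
\[
w_{i+1}(t,x):=w_i(t,x)-c_{i+1}\Gamma_1\bigl(t,2^{i+1}(x-x_{i+1})\bigr).
\]
Then $w_{i+1}(z_{i+1})=w_i(z_{i+1})$. So $w_i(z_i)$ increases to some $\bar w>0$, and all $z_i$ lie in $\cN^\circ$. For $i\ge1$,
\[
w_i(z_{i+1})\ge w_{i-1}(z_i)>w_{i-1}(z_{i+1})-c_i.
\]
By Lemma~\ref{L:gauge}~(i), this implies $\norm{x_{i+1}-x_i}_T<5\cdot2^{-i}$. Hence $z_i$ converges to a point $\bar z$ of the core, with $\bar z\succeq z_i$ for all $i$.

Let $w_\infty=\lim_iw_i$. Each $w_k$ is upper semicontinuous on the core, so $w_k(\bar z)\ge\limsup_iw_k(z_i)\ge\bar w$. Thus $w_\infty(\bar z)\ge\bar w$, and $\bar z\in\cN^\circ$. For $z\succeq\bar z$ in $\cN$, we have
\[
w_\infty(z)\le w_i(z)\le w_{i+1}(z_{i+1})+c_{i+1}\to\bar w.
\]
Therefore, on a tube at $\bar z$ contained in $\cN$, the function
\[
\tilde\varphi:=\varphi+\iota(\tau-t)+\bar w+\sum_{i\ge1}c_i\,\Gamma_1\bigl(t,2^i(x-x_i)\bigr)
\]
lies above $u$ and equals $u$ at $\bar z$. By Lemma~\ref{L:gauge}~(iii), the series is a test function with vanishing time derivative and with norm at most $C\sum_ic_i8^i\le C\iota'$. Lemma~\ref{L:elliptic} and Assumption~\ref{A:H}~(iii) give $\cL\tilde\varphi\le-\iota+C\iota'$, with $C$ independent of $\iota'\le1$. For small $\iota'$, this contradicts Definition~\ref{D:visc}.\qed

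\section{On the time regularity of the non-local term}\label{A:example}

\begin{example}
Let $d=1$ and $H(t,x,X,f)=f(1)-f(0)$, which corresponds to a standard Poisson process. For a set $S\subset(0,T)$, put
\[
h(x):=\sup_{0<t\le T}\bfone_S(t)\min\{|x(t)-x(t-)|,1\}.
\]
This function is $2$-Lipschitz for the supremum norm.

(i) Let $S$ be Borel. By Theorem~\ref{T:game}, the solution $u$ is the expected value of $h$. At the zero path,
\[
u(t,0)=1-e^{-|S\cap[t,T]|},\qquad u_{t,0}(1)-u_{t,0}(0)=\bfone_S(t)\,(1-u(t,0)).
\]
So the non-local term is merely measurable in time, although $H$ has constant coefficients. If $S$ is a single point, then $u(\cdot,0)=0$ and the equation fails at that time. This is why Definition~\ref{D:visc} disregards null sets of times.

(ii) Let $S$ be not Lebesgue measurable. Then $h$ is still Lipschitz, but it is not measurable with respect to the completed law of the Poisson process. Thus the Borel measurability in Assumption~\ref{A:H} does not follow from the continuity requirements.
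\end{example}

\end{document}
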